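\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{condition}[thm]{Condition}
\numberwithin{equation}{section}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\gn}{\mathfrak n}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Convergence of CTRW: necessary and sufficient conditions]
{Necessary and sufficient conditions for the convergence of continuous
time random walks based on a Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a continuous time random walk (CTRW) whose waiting times and
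jumps are functions of a stationary Markov chain, with laws attracted to
stable laws of indices $\al\in(0,1)$ and $\bt\in(0,2]$. We assume only a
spectral gap, or merely $\rho$-mixing with $\sum\rho(2^j)<\infty$. Nothing
is required of the regularity of the transition probabilities or of the
joint law of jumps and waiting times. We describe all subsequential
scaling limits. They are time-changed L\'evy processes whose plateaus are
replaced by the trajectories of clusters of large steps. We give necessary
and sufficient conditions for convergence of the finite dimensional
distributions, for convergence in the $M_1$ and $J_1$ topologies, and for
$J_1$ convergence to the limit known from the i.i.d.\ case. The results
contain the CTRW limit theorems of Jara and Komorowski.
\end{abstract}

\maketitle

\section{Introduction}

In a continuous time random walk, a model that goes back to \cite{MW}, a
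particle alternately waits and jumps. Let $\{X_n\}$ be a stationary Markov
chain on a Polish space $E$, and let $\tau:E\to(0,+\infty)$ and
$V:E\to\bbR$ be measurable. Put
$$
T_n:=\sum_{k=0}^{n-1}\tau(X_k),\qquad S_n:=\sum_{k=0}^{n-1}V(X_k),\qquad
W(t):=S_n\quad\mbox{for }T_n\le t<T_{n+1}.
$$
We ask when $W$ has a scaling limit, if $\tau$ has a regularly varying
tail of index $\al\in(0,1)$.

For i.i.d.\ steps the answer is known, see \cite{BMS,SH,JKMS}. If the
rescaled pair $(S_n,T_n)$ converges to a L\'evy process $(\cS,\cT)$ and
$s(\cdot)$ is the inverse of $\cT$, then the rescaled walk converges in the
$J_1$ topology to the right-continuous version of $\cS_{s(t)-}$. Jara and
Komorowski \cite{JK} obtained this limit for Markov chains under three
kinds of hypotheses:
\begin{itemize}
\item a spectral gap;
\item an $L^2$ bound on the density of the absolutely continuous part of
the transition probability, and domination of the tails of the remaining
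part;
\item either no common large values of $V$ and $\tau$, or $\tau$ close to
a power of $|V|$.
\end{itemize}
Their convergence is in $M_1$ in the first case of the last hypothesis and
in $J_1$ in the second. Other dependent walks are studied in \cite{SZ}
(chain dependent steps) and in \cite{MNX} (moving average jumps,
independent of the waiting times).

For the partial sums alone, the regularity hypotheses of \cite{JKO}, on
which \cite{JK} builds, have since been relaxed in \cite{CM,EJV}.
Tyran-Kami\'nska \cite{TK} characterized the $J_1$ convergence of mixing
partial sums to the i.i.d.\ limit by the absence of clusters of large
values. When clusters are present, the limits of partial sums are described
in \cite{DH,BS,BPS}, under joint regular variation of the sequence and
additional conditions on cluster length and small jumps.

We keep the first hypothesis of \cite{JK}, in a weaker form, and drop the
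other two. The i.i.d.\ limit theorem is then false, and the walk need not
converge at all (Section \ref{sec:ex}). We prove the following in its
place.
\begin{itemize}
\item The rescaled walks always have subsequential limits, and we construct
all of them. Tightness in $J_1$, and in $M_1$, is equivalent to an explicit
condition on finitely many consecutive steps (Theorem \ref{main1}).
\item The full sequence converges if and only if certain characteristic
triples, computed from the tails of finitely many consecutive steps, are
proportional (Theorem \ref{main2}).
\item The walk converges in $J_1$ to the i.i.d.\ limit if and only if large
steps do not cluster (Theorem \ref{main3}).
\end{itemize}

The new limits arise for the following reason. A cluster of large steps
occupies a single instant on the time scale of the partial sums. If it
contains long waits, it occupies a whole interval on the time scale of the
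walk, and its jumps are displayed there one after another. So the limit of
$W$ is in general not a function of the limit of $(S_n,T_n)$. The walk may
converge in $J_1$ when $S_n$ is not even tight in $M_1$. It may also
converge when $T_n$ has no limit law.

We take tail measures and the ordered point process of clusters from the
theory of regularly varying time series \cite{BS,BPS,KS}; Appendix
\ref{app} adapts those arguments, and shows that the additional conditions
mentioned above follow from our mixing assumption. The sufficiency half of
Theorem \ref{main3} is close to what one gets by combining \cite{TK} with
\cite{SH}. To our knowledge, the limits with decorated plateaus, the
tightness criteria and the necessity statements are new. The last of these
rest on recovering the cluster structure from the trajectory of the limit
(Lemma \ref{ident}).

\section{Preliminaries and statements of the main results}

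\subsection{The Markov chain}

Let $\{X_n,\,n\in\bbZ\}$ have stationary law $\pi$ and transition operator
$P$. Put $Y_n:=(V(X_n),\tau(X_n))$. Let $\rho(n)$ be the supremum of the
correlations between square integrable functions of $\{Y_k,\,k\le0\}$ and
of $\{Y_k,\,k\ge n\}$.

\begin{condition}\label{mix}
$\sum_{j\ge0}\rho(2^j)<+\infty$.
\end{condition}

This holds, with $\rho(n)\le\kappa^n$, under the \emph{spectral gap}
condition
\begin{equation}\label{SG}
\|Pf\|_{L^2(\pi)}\le\kappa\|f\|_{L^2(\pi)}\quad\mbox{whenever }
\int f\,d\pi=0,\qquad\mbox{for some }\kappa<1 .
\end{equation}
We assume \eqref{SG} only where we say so. By Theorem 1.1 of \cite{Shao95},
Condition \ref{mix} gives a constant $K$ such that, for all $m\ge1$ and all
centered, square integrable $f(Y_0)$,
\begin{equation}\label{max}
\bbE\max_{n\le m}\Big(\sum_{k=0}^{n-1}f(Y_k)\Big)^2\le Km\,\bbE f^2(Y_0).
\end{equation}

\subsection{The observables and the rescaled walk}

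\begin{condition}\label{tails}
The function $\pi(\tau>\la)$ is regularly varying with index $-\al$, where
$\al\in(0,1)$, and $a_N$ satisfies $N\pi(\tau>a_N)\to1$. Moreover, one of
the following holds.

{\rm(S)} The function $\pi(|V|>\la)$ is regularly varying with index
$-\bt$, where $\bt\in(0,2)$, and $b_N$ satisfies $N\pi(|V|>b_N)\to1$. If
$\bt>1$, then $\int Vd\pi=0$.

{\rm(G)} $\int Vd\pi=0$. Either $0<\int V^2d\pi<+\infty$, or
$\int V^2d\pi=+\infty$, $\int_{[|V|\le\la]}V^2d\pi$ is slowly varying and
$\rho(1)<1$. In this case we put $\bt:=2$.
\end{condition}

In case (G) it is known that $S_{[Nu]}/b_N$ converges in law, locally
uniformly, to $\sigma B_u$, where $B$ is a standard Brownian motion. For
finite variance this holds with $b_N=\sqrt N$ and some $\sigma\ge0$
\cite{PU,PUW}. For infinite variance it holds with a suitable $b_N$ and
$\sigma=1$ \cite{Shao93}.

\emph{Conditions \ref{mix} and \ref{tails} are assumed throughout.} Let
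$v_N:=\int_{[|V|\le b_N]}Vd\pi$ if $\bt=1$, and $v_N:=0$ otherwise. Define
$$
R^N_n=(S^N_n,T^N_n):=\big((S_n-nv_N)/b_N,\ T_n/a_N\big),\qquad
W_N(t):=S^N_n\ \mbox{ for }T^N_n\le t<T^N_{n+1}.
$$
Thus $W_N(t)=W(a_Nt)/b_N$ if $\bt\ne1$. We write $\widehat W_N$ for the
linear interpolation of the points $(T^N_n,S^N_n)$.

\subsection{Clusters and the associated L\'evy process}

Let $H:=\bbR\times[0,+\infty)$, with the maximum norm. We write elements of
$H^{\bbZ}$ as $z=(z_j)$, $z_j=(x_j,y_j)$, and denote the left shift by
$\theta$. Let $Z^N\in H^\bbZ$ have the coordinates
$$
x^N_k:=V(X_k)/b_N\ \mbox{ in case (S)},\qquad x^N_k:=0\ \mbox{ in case (G)},
\qquad y^N_k:=\tau(X_k)/a_N .
$$
A shift invariant measure $\nu$ on $H^\bbZ\setminus\{0\}$ is a \emph{tail
measure} if, along some sequence $N\to+\infty$,
\begin{equation}\label{tm}
N\,\bbE f(Z^N)\to\int f\,d\nu
\end{equation}
for all bounded $f$ that are continuous in the product topology and vanish
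on $[|z_0|\le\ep]$ for some $\ep>0$. If all vectors $(Y_0,\dots,Y_k)$ are
jointly regularly varying under this scaling, the tail measure is unique.
We do not assume this.

Let $\nu_0$ be the image of $\nu$ under $z\mapsto z_0$, restricted to
$H\setminus\{0\}$. Then $\nu_0(y>r)=r^{-\al}$ and, in case (S),
$\nu_0(|x|>r)=r^{-\bt}$. The \emph{cluster measure} $\mu$ is the
restriction of $\nu$ to the summable sequences for which $j\mapsto|z_j|$
first attains its maximum at $j=0$. Put $\ell(z):=\sum_jy_j$.

Let $\{(u_i,z^i)\}$ be a Poisson process on $(0,+\infty)\times H^\bbZ$ with
intensity $du\,\mu(dz)$. Set $z^u:=z^i$ if $u=u_i$, and $z^u:=0$ for all
other $u$. Define
$$
\cT_u:=\sum_{u_i\le u}\ell(z^i),\qquad
\cS^\ep_u:=\sum_{u_i\le u}\sum_jx^i_j1_{[|x^i_j|>\ep]}-uc_\ep .
$$
Here $c_\ep$ equals $0$, $\int_{[\ep<|x|\le1]}x\,d\nu_0$ or
$\int_{[|x|>\ep]}x\,d\nu_0$, according as $\bt<1$, $\bt=1$ or $\bt>1$.

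\begin{prop}\label{clusters}
Every sequence $N\to+\infty$ has a subsequence along which \eqref{tm} holds
for some $\nu$. Every tail measure is carried by summable sequences, and
\begin{equation}\label{palm}
\int F\,d\nu=\int\sum_{j\in\bbZ}F(\theta^jz)\,\mu(dz),\qquad F\ge0 .
\end{equation}
For all $r>0$ we have $\mu(\sum_j|z_j|>r)<+\infty$ and
\begin{equation}\label{two}
K_1^{-1}r^{-\al}\le\mu(\ell>r)\le(1-\al)^{-1}r^{-\al},
\end{equation}
where $K_1$ does not depend on $\nu$. In case {\rm(S)} the processes
$\cS^\ep$ converge a.s., locally uniformly, as $\ep=2^{-l}\to0$. The limit
$\cS$ is a L\'evy process without Gaussian part, with jumps
$\Delta\cS_u=\sum_jx^u_j$.
\end{prop}

In case (G) we put $\cS:=\sigma B$, with $B$ independent of the Poisson
process. By \eqref{two}, $\cT$ is a finite, strictly increasing
subordinator. For $u\ge0$ and $j\in\bbZ\cup\{\pm\infty\}$ let
$$
R(u,j):=(\cS_{u-},\cT_{u-})+\sum_{l<j}z^u_l,\qquad \cS_{0-}=\cT_{0-}:=0 .
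$$
The next result describes the partial sums inside the clusters as well as
between them. It is proved in Appendix \ref{app}, together with Proposition
\ref{clusters}.

\begin{thm}\label{coupling}
Suppose that \eqref{tm} holds along a sequence. Along a further
subsequence, the processes $R^N$ and $R$ can be realized on one probability
space, together with random integers $k^N_i$, so that a.s.\
$k_i^N/N\to u_i$ for all $i$ and the following holds. If $n_N\ge0$ are
integers with $n_N/N\to u$ and, in case $u=u_i$, $n_N-k^N_i\to j$, then
$R^N_{n_N}\to R(u,j)$.
\end{thm}

If $u$ is none of the $u_i$, then $R(u,j)$ does not depend on $j$. The same
statement holds for subsequences of $N$.

\subsection{Convergence of continuous time random walks}

A cluster $z$ defines a walk of its own, of duration $\ell(z)$:
$$
r_l:=\sum_{k\le l}y_k,\qquad w_z(r):=\sum_lx_l1_{[r_l\le r]},\qquad
\widehat w_z(r):=\sum_lx_l\varphi_l(r).
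$$
Here $\varphi_l$ equals $0$ before $r_{l-1}$, equals $1$ from $r_l$ on, and
is linear in between. With $s(t):=\inf[u:\cT_u>t]$, put
\begin{equation}\label{zeta}
\zeta^\nu_t:=\cS_{s(t)-}+w_{z^{s(t)}}\big(t-\cT_{s(t)-}\big).
\end{equation}
Define $\widehat\zeta^\nu$ in the same way from $\widehat w$. Note that
$s(t)=u$ exactly when $\cT_{u-}\le t\le\cT_u$, and that
$\zeta^\nu_{\cT_u}=\cS_u$. Both processes are c\`adl\`ag, because
$\sum_j|z^{u'}_j|\to0$ as $u'\to u$, $u'\ne u$.

Consider the events
\begin{align*}
{\rm(J)}\quad&[\,|x^N_0|>\ep,\ |x^N_k|>\ep,\ y^N_1+\dots+y^N_k<\delta\,],\\
{\rm(M)}\quad&[\,|x^N_0|>\ep,\ |x^N_k|>\ep,\ x_0^Nx_k^N<0,\
 y^N_1+\dots+y^N_k<\delta\,],\\
{\rm(\widehat M)}\quad&[\,|x^N_0|>\ep,\ |x^N_k|>\ep,\ x_0^Nx_k^N<0,\
 y^N_0+\dots+y^N_k<\delta\,],\\
{\rm(\widehat C)}\quad&[\,|x^N_0|>\ep,\ y^N_0<\delta\,].
\end{align*}
We say that (J) \emph{holds} if
$\lim_{\delta\to0}\limsup_{N}N\bbP[\,\cdot\,]=0$ for the event (J), for all
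$k\ge1$ and $\ep>0$, and likewise for the other three. All four hold in
case (G).

\begin{thm}\label{main1}
{\rm i)} Along any sequence for which \eqref{tm} holds, the finite
dimensional distributions of $W_N$ and $\widehat W_N$ converge to those of
$\zeta^\nu$ and $\widehat\zeta^\nu$, respectively.

{\rm ii)} The sequence $\{W_N\}$ is tight in the $J_1$ topology of
$D[0,+\infty)$ if and only if {\rm(J)} holds. It is tight in the $M_1$
topology if and only if {\rm(M)} holds.

{\rm iii)} The sequence $\{\widehat W_N\}$ is tight in the $M_1$ topology
if and only if ${\rm(\widehat M)}$ holds. It is tight in $C[0,+\infty)$ if
and only if ${\rm(\widehat C)}$ holds.
\end{thm}

We call $(\ell(z),w_z)$ the \emph{profile} of $z$. Let $\gn$ be the image
of $\mu$ under the profile map, with the zero profile removed. Let $d$ and
$\sigma^2$ be the drift and the Gaussian variance in the L\'evy--Khintchine
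formula for $\cS$, with truncation at $1$. We call $(d,\sigma^2,\gn)$ the
\emph{triple} of $\nu$. We say that $\nu$ is \emph{degenerate} if $\cS$ is
compound Poisson (possibly zero) and $\gn(w\not\equiv0)<+\infty$.

\begin{thm}\label{main2}
The finite dimensional distributions of $W_N$ converge to those of a
process that is not identically zero if and only if all tail measures are
non-degenerate and their triples are positive multiples of one another. In
that case the limit is $\zeta^\nu$, for any $\nu$, and $\cT$ is
$\al$-stable. The convergence holds in $J_1$, resp.\ $M_1$, if and only if
{\rm(J)}, resp.\ {\rm(M)}, holds. Under \eqref{SG} every tail measure is
non-degenerate.
\end{thm}

In case (G) with $\sigma>0$, this says that $W_N$ converges if and only if
$T_N/a_N$ converges in law. The limit is then necessarily a Mittag-Leffler
process $\sigma B_{s(t)}$.

Suppose now that $N\bbP[Z_0^N\in\cdot\,]$ converges vaguely on
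$H\setminus\{0\}$ to some $\nu_*$. This is automatic in case (G). Let
$\zeta^*$ be given by \eqref{zeta} for clusters with one non-zero term, of
intensity $\nu_*$. This is the right-continuous version of $\cS_{s(t)-}$,
the limit for i.i.d.\ steps. Put $A_N:=[|V|>b_N]\cup[\tau>a_N]$ in case
(S), and $A_N:=[\tau>a_N]$ in case (G).

\begin{thm}\label{main3}
Assume that $\nu_*$ exists and, in case {\rm(G)}, that $\sigma>0$. Then
$W_N$ converges in law to $\zeta^*$ in the $J_1$ topology if and only if
\begin{equation}\label{AC}
\lim_{N\to+\infty}\bbP[X_k\in A_N\,|\,X_0\in A_N]=0\quad\mbox{for every }k\ge1 .
\end{equation}
If $\bt>1$, then convergence to $\zeta^*$ in the $M_1$ topology already
implies \eqref{AC}.
\end{thm}

\medskip\noindent{\bf Remark 1.} The regularity hypotheses of \cite{JK}
give $\|P1_{A_N}\|_{L^2(\pi)}\le C\pi(A_N)$, by Minkowski's inequality. The
probability in \eqref{AC} is then at most $C\pi(A_N)^{1/2}$. Their two
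hypotheses on the joint tail make $\nu_*$ exist and place it on the axes or
on a curve $y=c|x|^{\bt/\al}$. So Theorems \ref{main1} and \ref{main3}
contain both CTRW theorems of \cite{JK}, with $J_1$ convergence of $W_N$ in
every case. Condition \eqref{AC} also follows from the uniform
integrability in $L^2$ assumed in \cite{EJV}, since that gives
$\|1_{A_N}P^k1_{A_N}\|_{L^2(\pi)}=o(\pi(A_N)^{1/2})$.

\section{The proof of Theorem \ref{main1}}

We use the realization of Theorem \ref{coupling} and drop the superscript
$\nu$. It suffices to prove i) along the further subsequence given there.

\subsection{Finite dimensional distributions}

Let $t_N\to t$. Define $n_N$ and $\la_N\in[0,1)$ by
$t_N=(1-\la_N)T^N_{n_N}+\la_NT^N_{n_N+1}$. Since $\cT$ is unbounded,
$n_N=O(N)$. Pass to a subsequence along which $\la_N\to\la$ and $n_N$ is as
in Theorem \ref{coupling}, with limit $(u,j)$. Then $n_N+1$ has limit
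$(u,j+1)$. Write $z=z^u$ and $r=t-\cT_{u-}$, and set $z_{\pm\infty}:=0$,
$r_{-\infty}:=0$, $r_{+\infty}:=\ell(z)$. We get
$$
r=r_{j-1}+\la y_j,\qquad W_N(t_N)\to\cS_{u-}+\sum_{l<j}x_l,\qquad
\widehat W_N(t_N)\to\cS_{u-}+\sum_{l<j}x_l+\la x_j .
$$
In particular $0\le r\le\ell(z)$, so $u=s(t)$. Put
$$
I(t):=[l:r_l=r],\qquad \widehat I(t):=[l\in I(t):y_l=0].
$$
We have $r_l\le r$ for $l<j$ and $r_l\ge r$ for $l\ge j$. If $y_l>0$, then
$\varphi_l(r)$ equals $1$, $\la$ or $0$, according as $l<j$, $l=j$ or
$l>j$. The two limits are therefore
\begin{equation}\label{lim}
\zeta_t-\sum_{l\in I(t),\,l\ge j}x_l\qquad\mbox{and}\qquad
\widehat\zeta_t-\sum_{l\in\widehat I(t),\,l>j}x_l
-(1-\la)x_j1_{[j\in\widehat I(t)]}.
\end{equation}
Call $t$ \emph{regular} if it is none of the countably many points
$\cT_{u_i-}+r_l(z^i)$, $l\in\bbZ$. For regular $t$, \eqref{lim} gives
\begin{equation}\label{reg}
W_N(t_N)\to\zeta_t\quad\mbox{and}\quad\widehat W_N(t_N)\to\widehat\zeta_t
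\qquad\mbox{whenever }t_N\to t .
\end{equation}
The L\'evy measure of $\cT$ is infinite, so $\cT_u$ has no atoms for $u>0$
(\cite{Sato}, Theorem 27.4). By the Mecke formula, a fixed $t\ge0$ fails to
be regular with probability at most
$$
\int_0^{+\infty}du\int\mu(dz)\sum_l\bbP[\cT_u=t-r_l(z)]=0 .
$$
This proves i).

\subsection{Tightness}

We first rewrite the four conditions. Condition (J) holds if and only if
\begin{equation}\label{Jnu}
\nu[x_0x_k\ne0,\ y_1=\dots=y_k=0]=0\quad
\mbox{for all }k\ge1\mbox{ and all tail measures }\nu .
\end{equation}
Indeed, (J) implies \eqref{Jnu} by the portmanteau theorem for open sets.
If (J) fails, there are $k$, $\ep$, $\eta>0$ and sequences
$N_p\to+\infty$, $\delta_p\to0$ for which $N_p$ times the probability of
the event (J) exceeds $\eta$. Take a tail measure along a subsequence of
$N_p$. It gives mass at least $\eta$ to each closed set
$[|x_0|\ge\ep,\,|x_k|\ge\ep,\,y_1+\dots+y_k\le\delta]$. These sets have
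finite mass, so letting $\delta\to0$ shows that \eqref{Jnu} fails.

The same argument applies to the other conditions. By \eqref{palm}, the
four conditions say that, for every $\nu$, a.s.\ for all $t$:
\begin{itemize}
\item[(J)] at most one of the $x_l$, $l\in I(t)$, is non-zero;
\item[(M)] no two of the $x_l$, $l\in I(t)$, have opposite signs;
\item[$\rm(\widehat M)$] no two of the $x_l$, $l\in\widehat I(t)$, have
opposite signs;
\item[$\rm(\widehat C)$] all the $x_l$, $l\in\widehat I(t)$, vanish.
\end{itemize}

For $f\in D[0,+\infty)$, let $\omega_J(f,\delta,L)$ and
$\omega_M(f,\delta,L)$ be the suprema of
$$
|f(t^2)-f(t^1)|\wedge|f(t^3)-f(t^2)|\qquad\mbox{and}\qquad
{\rm dist}\big(f(t^2),[f(t^1),f(t^3)]\big)
$$
over $t^1\le t^2\le t^3\le L$ with $t^3-t^1\le\delta$. We use Skorokhod's
criteria (\cite{Bill}, Sections 12--13; \cite{Whitt}, Chapter 12). Given
\eqref{reg} on a dense set containing $0$, convergence in $J_1$, resp.\
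$M_1$, follows if $\lim_{\delta\to0}\limsup_N$ of the corresponding modulus
is zero for every $L$. Conversely, tightness implies that the modulus tends
to zero in probability in this iterated limit.

\emph{Sufficiency.} Take $t_N^1\le t_N^2\le t_N^3$ with a common limit $t$.
Along a subsequence the three values of $W_N$ converge to limits of the
form \eqref{lim}, with $j^1\le j^2\le j^3$. Under (J) the middle limit
equals one of the other two. Under (M) it lies between them. Hence the
relevant modulus vanishes in the limit, and $W_N\to\zeta$ a.s. For
$\widehat W_N$ the pairs $(j,\la)$ are ordered lexicographically when $j$
is finite, so $\rm(\widehat M)$ gives $M_1$ convergence in the same way.
Under $\rm(\widehat C)$, \eqref{reg} holds for $\widehat W_N$ at every $t$,
which is locally uniform convergence. In each case every subsequence has a
further subsequence that converges in law. This gives tightness.

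\emph{Necessity.} Suppose that (J) fails, and choose $\nu$ violating
\eqref{Jnu}. Almost surely some cluster $z^i$ has indices $l<l'$ with
$r_l=r_{l'}$ and $x_lx_{l'}\ne0$. We may take them so that $x$ vanishes
strictly between $l$ and $l'$. If (M) fails, we may also take
$x_lx_{l'}<0$. Let $k=k^N_i$. Consider the times $T^N_{k+l+1}$ and
$T^N_{k+l'+1}$, and a time just before the first of them. These three times
have a common limit. The values of $W_N$ at them, in chronological order,
tend to $A$, $A+x_l$ and $A+x_l+x_{l'}$ for some $A$. So for
$L>\cT_{u_i}$ and all $\delta>0$, the lower limit in $N$ of the modulus is
at least $|x_l|\wedge|x_{l'}|$. For suitable deterministic $L$ and
$\eta>0$, this lower limit exceeds $\eta$ with probability at least $\eta$,
for all $\delta$. By Fatou's lemma the sequence is not tight.

If $\rm(\widehat M)$ fails, argue in the same way with the times
$T^N_{k+l}$, $T^N_{k+l+1}$ and $T^N_{k+l'+1}$. If $\rm(\widehat C)$ fails,
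some $l$ has $y_l=0$ and $x_l\ne0$. Then the increment of $\widehat W_N$
over the shrinking interval $[T^N_{k+l},T^N_{k+l+1}]$ tends to $x_l$, which
excludes tightness in $C[0,+\infty)$. \qed

\section{The proofs of Theorems \ref{main2} and \ref{main3}}

\subsection{Recovering the clusters from the limit}

In the next lemma $\nu$ and $\nu'$ may come from different chains.

\begin{lemma}\label{ident}
If $\nu$ is degenerate, then a.s.\ $\zeta^\nu$ vanishes near $t=0$. If
$\nu$ is non-degenerate, then a.s.\ it does not, and $\zeta^{\nu'}$ has the
law of $\zeta^\nu$ if and only if the triple of $\nu'$ is a positive
multiple of the triple of $\nu$.
\end{lemma}

\begin{proof}
The jumps of $\cS$ are the final values $w(\ell)$ of the profiles. By the
L\'evy--It\^o decomposition, the triple determines the joint law of $\cS$
and the point process of profiles, and so the law of $\zeta^\nu$.
Multiplying the triple by $c>0$ replaces $u$ by $cu$, which does not change
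\eqref{zeta}. In the degenerate case the first cluster with $w\not\equiv0$
arrives at some $u>0$, or never, and $\zeta^\nu=0$ on $[0,\cT_{u-})$.

Let $\nu$ be non-degenerate, and let $\cR$ be the closed range of $\cT$.
We claim that a.s.
\begin{equation}\label{range}
\cR=[t:\ \zeta^\nu\mbox{ is not a finite step function on any neighborhood of }t].
\end{equation}
A point outside $\cR$ lies in a gap $(\cT_{u-},\cT_u)$. The points $r_l$ of
$z^u$ can accumulate only at $0$ and $\ell(z^u)$, so $\zeta^\nu$ is locally
a finite step function in the gap.

On the other hand, every neighborhood of a point of $\cR$ contains an
interval $[\cT_q,\cT_{q'}]$ with rational $q<q'$. Suppose that $\zeta^\nu$
is a finite step function on it. A cluster with $w\not\equiv0$ arriving at
$u$ creates a discontinuity in $[\cT_{u-},\cT_u]$, and these intervals are
disjoint. So only finitely many such clusters arrive in $(q,q')$. Also
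$\cS_u=\zeta^\nu_{\cT_u}$ takes finitely many values on $[q,q']$. The first
event has probability zero if $\gn(w\not\equiv0)=+\infty$. The second has
probability zero if $\cS$ is not compound Poisson. This proves
\eqref{range}. As $0\in\cR$, the process does not vanish near $0$.

Suppose that $\zeta^{\nu'}$ has the same law. Then $\nu'$ is non-degenerate
too. Let $G(t,r)$ be the number of gaps of $\cR$ in $[0,t]$ that are longer
than $r$. By \eqref{range} it is a measurable functional of the trajectory,
the same one for $\nu$ and $\nu'$. Since $\gn(\ell>0)=+\infty$, the strong
law for the Poisson process gives
\begin{equation}\label{clock}
s(t)=\lim_{r\to0}\frac{G(t,r)}{\gn(\ell>r)}\quad\mbox{for all }t,\quad\mbox{a.s.}
\end{equation}
The same holds for $\nu'$. Since $0<s(1)<+\infty$ in both models,
$\gn'(\ell>r)/\gn(\ell>r)$ tends to some $c\in(0,+\infty)$. Multiplying the
triple of $\nu$ by $c$, we may assume that $c=1$. Then \eqref{clock}
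expresses $s(\cdot)$ as the same functional of the trajectory in both
models. The same is then true of its inverse $\cT$, of
$\cS_u=\zeta_{\cT_u}$, and of the profiles, since
$$
\ell(z^u)=\Delta\cT_u,\qquad
w_{z^u}(r)=\zeta_{\cT_{u-}+r}-\cS_{u-},\quad 0\le r\le\Delta\cT_u .
$$
Hence the triples coincide.
\end{proof}

\subsection{Non-degeneracy under the spectral gap}

The proof of the next lemma is an operator estimate of the kind introduced
by Nagaev \cite{Nag}.

\begin{lemma}\label{nondeg}
Under \eqref{SG}, every tail measure is non-degenerate.
\end{lemma}

\begin{proof}
In case (G) with infinite variance, $\sigma=1$ and there is nothing to
prove. Otherwise let $M$ denote both the function $e^{i\xi V/b_N}$ and
multiplication by it. Write $f_0:=f-\int fd\pi$, and take norms in
$L^2(\pi)$. Let $\|f\|=1$ and $g:=MPf$. Two applications of \eqref{SG} give
$$
1-\|PMPf\|^2\ge(1-\kappa^2)\big(\|f_0\|^2+\|g_0\|^2\big).
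$$
Since $g=M\int fd\pi+MPf_0$, we have
$\|g_0\|\ge|\int fd\pi|\,\|M_0\|-\|f_0\|$. Also
$|\int fd\pi|\ge1-\|f_0\|$ and $\|M_0\|\le1$. Thus
$\|M_0\|\le\|g_0\|+2\|f_0\|$, and
$$
\|PMP\|^2\le1-(1-\kappa^2)\|M_0\|^2/5 .
$$
Now $\|M_0\|^2=\iint[1-\cos(\xi(V(e)-V(e'))/b_N)]\pi(de)\pi(de')$.
Condition \ref{tails} therefore gives $\liminf N\|M_0\|^2\ge c|\xi|^\bt$
with $c>0$. By the Markov property,
$|\bbE e^{i\xi S^N_N}|\le\|PMP\|^{[(N-1)/2]}$. By Theorem \ref{coupling},
$S^N_N$ converges in law to $\cS_1$ along a subsequence. Hence
$|\bbE e^{i\xi\cS_1}|\le e^{-c'|\xi|^\bt}$ with $c'>0$, and $\cS$ is not
compound Poisson.
\end{proof}

\subsection{The proof of Theorem \ref{main2}}

By Proposition \ref{clusters} and Theorem \ref{main1}, the finite
dimensional distributions converge if and only if all the $\zeta^\nu$ have
the same law. In view of Lemmas \ref{ident} and \ref{nondeg}, it remains to
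exclude degeneracy for a non-zero limit and to prove that $\cT$ is stable.

Let $\nu$ be a tail measure along $N_p$, and let $\la>0$. By regular
variation, along $[\la N_p]$ we obtain the tail measure
$\nu^\la:=\la\,\nu\circ D_\la^{-1}$, where
$D_\la(x,y):=(\la^{-1/\bt}x,\la^{-1/\al}y)$ acts on each coordinate. The
profile is shift invariant, so by \eqref{palm} its law does not depend on
which term of a cluster is placed at the origin. Thus
$\gn^\la=\la\,\gn\circ D_\la^{-1}$, with the induced action on profiles.

Suppose that all the $\zeta^\nu$ have the same law and that one $\nu$ is
degenerate. By Lemma \ref{ident} all tail measures are degenerate. Each
$\cS$ is then the sum of its jumps, so $\zeta^{\nu^\la}$ has the law of
$\{\la^{-1/\bt}\zeta^\nu_{\la^{1/\al}t}\}$. The law of the positive random
variable $\inf[t:\zeta^\nu_t\ne0]$ is therefore invariant under all
dilations. This variable is a.s.\ infinite, and the limit is zero.

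In the non-degenerate case $\gn^\la=c(\la)\gn$, with
$c(\la^k)=c(\la)^k$ for $k\in\bbZ$. By \eqref{two}, $c(\cdot)$ is bounded,
so $c\equiv1$. This gives $\gn(\ell>r)=r^{-\al}\gn(\ell>1)$. The assertions
about topologies follow from Theorem \ref{main1}. \qed

\subsection{The proof of Theorem \ref{main3}}

Assume \eqref{AC}. For $\ep>0$ and small $\la>0$ we have
$[|Z_k^N|>\ep]\subset[X_k\in A_{[\la N]}]$ for large $N$. So every tail
measure is carried by sequences with one non-zero term. Then
$\zeta^\nu=\zeta^*$ in law and \eqref{Jnu} holds. Theorem \ref{main1} gives
convergence in $J_1$.

Conversely, suppose that $W_N$ converges to $\zeta^*$ in $J_1$, or in $M_1$
with $\bt>1$. Let $\nu$ be any tail measure, so that $\nu_0=\nu_*$. The
process $\zeta^*$ comes from the tail measure of an i.i.d.\ sequence, and
that measure is non-degenerate. By Lemma \ref{ident}, the triple of $\nu$
is $c$ times the triple $(d_*,\sigma^2,\gn_*)$ of $\zeta^*$. Here $\gn_*$
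is the image of $\nu_*$ under $(x,y)\mapsto(y,x1_{[y,+\infty)})$. With
$g(y):=1-e^{-y}$, \eqref{palm} gives
\begin{equation}\label{concave}
\int\Big[\sum_jg(y_j)-g\Big(\sum_jy_j\Big)\Big]d\mu=(1-c)\int g(y)\,d\nu_* .
\end{equation}
The function $g$ is strictly subadditive. So $c\le1$, with equality only if
$\mu$-a.e.\ cluster has at most one non-zero $y_j$.

We show next that $c=1$ and that a.e.\ cluster has at most one non-zero
$x_j$. In case (G) this follows from $\sigma^2=c\sigma^2$. In case (S), the
identity $\gn=c\,\gn_*$ shows that $w_z$ has at most one jump, where we
count $w_z(0)\ne0$ as a jump.

If the convergence is in $J_1$, then (J) holds. Different non-zero $x_j$
then produce different jumps of $w_z$, so there is at most one of them.
Consequently
$$
c=\gn(|w(\ell)|>1)=\int\sum_j1_{[|x_j|>1]}\,d\mu=1 .
$$
If the convergence is in $M_1$, then (M) holds, so simultaneous jumps
cannot cancel. All non-zero $x_j$ then contribute to the single jump of
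$w_z$ and have the same sign. The function $h(x):=e^{-|x|}-1+|x|$ is
strictly superadditive on each half-line. It is $\nu_*$-integrable because
$1<\bt<2$. We have
$$
\int\Big[h\Big(\sum_jx_j\Big)-\sum_jh(x_j)\Big]d\mu=(c-1)\int h(x)\,d\nu_* .
$$
Hence $c\ge1$. So $c=1$, and again at most one $x_j$ is non-zero.

By \eqref{concave}, at most one $y_j$ is non-zero as well. Finally, for
every $\ep>0$,
\begin{align*}
\mu\big[\max_j|x_j|>\ep,\ \max_jy_j>\ep\big]
&=\gn_*[|w(\ell)|>\ep,\ \ell>\ep]=\nu_*[|x|>\ep,\ y>\ep]\\
&=\mu\big[\exists j:\ |x_j|>\ep,\ y_j>\ep\big].
\end{align*}
So a non-zero $x_j$ and a non-zero $y_j$ must have the same index. Thus
$\nu[z_0\ne0,\,z_k\ne0]=0$ for all $k\ge1$ and all $\nu$. The portmanteau
theorem for closed sets, applied along subsequences, yields \eqref{AC}.
\qed

\section{An application to chains with holding}\label{sec:ex}

Let $E=\bbR\times[1,+\infty)$, with coordinates $V$ and $\tau$. Fix
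$\al=\bt<1$. Let $\pi$ be invariant under the reflection $V\mapsto-V$, with
$\pi(|V|>\la)=\pi(\tau>\la)=\la^{-\al}$ for $\la\ge1$. We take either $V$
and $\tau$ independent, or $|V|=\tau$. Let $\iota:E\to E$ be the identity
or the reflection. For a function $q$ with values in $[0,1/2]$, put
$p:=q(|V|\vee\tau)$ and
$$
Pf(e):=p(e)f(\iota e)+(1-p(e))\,\frac{\int f(1-p)\,d\pi}{\int(1-p)\,d\pi}.
$$
This chain is reversible with respect to $\pi$. For centered $f$ we have
$\langle f,Pf\rangle\ge-\frac12\|f\|^2$, and the Dirichlet form gives
$\langle f,(I-P)f\rangle\ge\frac14\|f\|^2$. So \eqref{SG} holds with
$\kappa=3/4$.

We use $q\equiv1/2$ and the slowly oscillating function
$q_{\rm osc}(\la):=(1+\sin\log\log(\la+e))/4$. Take a sequence along which
$q(a_N)\to q_0$. Then $q(\la a_N)\to q_0$ for every $\la>0$. The second
term of $P$ has density at most $2$ with respect to $\pi$, so it produces a
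large step with probability $O(1/N)$. The clusters are therefore runs
$z,\iota z,\iota^2z,\dots$ of length $\Gamma$. Here $z$ has intensity
$(1-q_0)\nu_*$, and $\Gamma$ is independent of $z$ with
$\bbP[\Gamma>k]=q_0^k$. Theorems \ref{main1}--\ref{main3} give the
following.

\begin{enumerate}
\item Let $|V|=\tau$ and $q\equiv1/2$. Then $W_N$ converges in $J_1$. The
limit jumps inside the gaps of $\cR$, so by Lemma \ref{ident} it differs
from every i.i.d.\ limit $\zeta^*$. If $\iota$ is the reflection, then
$S^N_{[Nu]}$ makes consecutive large jumps of opposite signs and is not
tight in $M_1$.

\item Let $|V|=\tau$ and $q=q_{\rm osc}$. Then $W_N$ is tight in $J_1$ but
does not converge. Indeed, $\gn$ charges profiles with two jumps if $q_0>0$
and does not if $q_0=0$. Thus a spectral gap and joint regular variation of
$(V,\tau)$ do not imply convergence, even for reversible chains.

\item Let $V$ and $\tau$ be independent, let $\iota$ be the identity, and
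let $q=q_{\rm osc}$. Each triple is $(1-q_0)\bbE\Gamma^\al$ times the triple
of $\zeta^*$. So $W_N$ converges to $\zeta^*$ in $M_1$, but not in $J_1$,
although $T_N/a_N$ has no limit law. Hence ``proportional'' cannot be
replaced by ``equal'' in Theorem \ref{main2}, and the restriction $\bt>1$
cannot be omitted from the last assertion of Theorem \ref{main3}.

\item Let $V$ and $\tau$ be independent, let $\iota$ be the reflection, and
let $q\equiv1/2$. The finite dimensional distributions of $W_N$ converge,
but $W_N$ is not tight in $M_1$.
\end{enumerate}

\medskip\noindent{\bf Remark 2.} The rate in Condition \ref{mix} cannot be
relaxed in Theorem \ref{main1}. This follows from a Gaussian construction
of a classical type, cf.\ \cite{Bra}. Let $\varrho_n>0$ be non-increasing
with $\sum_j\varrho_{2^j}=+\infty$, and put
$$
c(k):=\sum_{j\ge0}\varrho_{2^j}2^{-j}(1-|k|2^{-j})^+ .
$$
This function is positive definite, $\sum_kc(k)=+\infty$, and
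$0\le c(k)\le2\varrho_k/k$ for $k\ge1$. Let the jumps be centered Gaussian
with covariance $7\cdot1_{[k=0]}+c(k)$. Let the waiting times be i.i.d.\
and independent of the jumps. (A stationary sequence is a function of the
Markov chain formed by its past.) Maximal correlations of a Gaussian
sequence are attained on linear combinations, and adjoining an independent
i.i.d.\ sequence does not change them \cite{Bra}. So Hilbert's inequality
gives $\rho(n)\le\varrho_n$. But ${\rm Var}\,S_n/n\to+\infty$, and hence
$|W_N(1)|\to+\infty$ in probability.

\appendix

\section{The proofs of Proposition \ref{clusters} and Theorem
\ref{coupling}}\label{app}

\begin{lemma}\label{pairs}
There are numbers $\eta_m\to0$ such that, for all $f,g\ge0$, $m\ge2$ and
$r\ge1$,
$$
\sum_{m\le|k|\le r}\bbE f(Y_0)g(Y_k)\le
6r\,\bbE f(Y_0)\,\bbE g(Y_0)+\eta_m\|f(Y_0)\|_2\|g(Y_0)\|_2 .
$$
\end{lemma}

\begin{proof}
We may assume that both norms are finite. For $n=2^j$, stationarity and
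\eqref{max} give
\begin{align*}
n\sum_{2n\le k<4n}\bbE f(Y_0)g(Y_k)
&\le\bbE\Big[\sum_{0\le i<n}f(Y_i)\sum_{2n\le k<5n}g(Y_k)\Big]\\
&\le3n^2\,\bbE f(Y_0)\,\bbE g(Y_0)+2Kn\rho(n)\|f(Y_0)\|_2\|g(Y_0)\|_2 .
\end{align*}
Divide by $n$ and sum over $m/4<2^j\le r/2$. For negative $k$, exchange $f$
and $g$. The lemma follows with $\eta_m:=4K\sum_{2^j>m/4}\rho(2^j)$.
\end{proof}

\subsection*{The proof of Proposition \ref{clusters}}

For each $\ep>0$ the measures $N\bbP[Z^N\in\cdot\,,\,|Z_0^N|>\ep]$ are
uniformly bounded. They are also tight, by stationarity and Condition
\ref{tails}. A diagonal argument gives a limit on $[z_0\ne0]$. By
stationarity, its shifts are the limits of the same measures on the sets
$[z_j\ne0]$. These limits agree on the overlaps, so they define a shift
invariant $\nu$ satisfying \eqref{tm}.

Let $f,g\ge0$ be bounded continuous functions on $H$ that vanish near $0$.
Apply Lemma \ref{pairs} to $f(Z_0^N)$ and $g(Z_k^N)$ with $m=2$. Multiply
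by $N$, let $N\to+\infty$, and then let $r\to+\infty$. Using the
Cauchy--Schwarz inequality for $|k|\le1$, we obtain
\begin{equation}\label{L2}
\sum_{k\in\bbZ}\int f(z_0)g(z_k)\,d\nu\le
K_1\|f\|_{L^2(\nu_0)}\|g\|_{L^2(\nu_0)},\qquad K_1:=3+\eta_2 .
\end{equation}
By monotone convergence, \eqref{L2} extends to all lower semicontinuous
$f,g\ge0$ that vanish at $0$.

Take $f=1_{[|\cdot|>\ep]}$ and $g=|\cdot|\wedge1$. The latter belongs to
$L^2(\nu_0)$, since $\al<2$ and, in case (S), $\bt<2$. It follows that
$\nu$-a.e.\ $z$ with $|z_0|>\ep$ is summable. By shift invariance,
$\nu$-a.e.\ $z$ is summable. Decomposing according to the position of the
first maximum gives \eqref{palm}. Now \eqref{L2} with $f=g$ reads
\begin{equation}\label{L2mu}
\int\Big(\sum_jg(z_j)\Big)^2d\mu\le K_1\int g^2\,d\nu_0 .
\end{equation}
The choice $g=|\cdot|\wedge1$ shows that $\mu(\sum_j|z_j|>r)<+\infty$. The
choice $g=1_{[y>r]}$, with the Cauchy--Schwarz inequality, gives
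$$
r^{-\al}=\int\sum_j1_{[y_j>r]}\,d\mu\le\mu(\ell>r)^{1/2}(K_1r^{-\al})^{1/2}.
$$
Also $\mu(\ell>r)\le\int(y/r)\wedge1\,d\nu_0=r^{-\al}/(1-\al)$. This proves
\eqref{two}.

Let $\ep'<\ep\le1$. If $\bt<1$, the expected variation of
$\cS^{\ep'}-\cS^\ep$ on $[0,L]$ is at most $CL\ep^{1-\bt}$. If
$1\le\bt<2$, this difference is a compensated compound Poisson process. By
\eqref{L2mu} with $g=|x|1_{[|x|<2\ep]}$, its variance at time $L$ is at
most $CL\ep^{2-\bt}$. Doob's inequality and the Borel--Cantelli lemma give
the asserted convergence. The limit is built from Poisson integrals, so it
has no Gaussian part. Its jumps are the limits of the jumps of $\cS^\ep$.
\qed

\subsection*{The proof of Theorem \ref{coupling}}

{\bf Step 1: large steps.} We consider point measures on
$[0,+\infty)\times[z_0\ne0]$ that are finite on the sets
$[u\le L,\,|z_0|>\ep]$. They form a Polish space under vague convergence.
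Under this convergence, the points in such a set converge one by one,
provided that the limit does not charge its boundary \cite{BP}. We claim
that
\begin{equation}\label{pp}
\Pi_N:=\sum_{k\ge0}\delta_{(k/N,\,\theta^kZ^N)}\ \Longrightarrow\
\Pi:=\sum_i\sum_{j:\,z^i_j\ne0}\delta_{(u_i,\,\theta^jz^i)} .
\end{equation}
The mean measures converge by \eqref{tm}, so $\{\Pi_N\}$ is tight. To
identify the limit, take $f\ge0$ as in \eqref{tm}, depending on finitely
many coordinates, and put $f_k:=f(\theta^kZ^N)$. Note that
$p_N:=\bbP[|Z_0^N|>\ep]=O(1/N)$. Deleting $\sqrt N$ indices from a sum of
the $f_k$ changes it with probability tending to zero. Since
$\rho(n)\to0$, sums over disjoint intervals of $u$ are asymptotically
independent.

For $r=[hN]$ we have
$$
1-\bbE e^{-\sum_{0\le k<r}f_k}
=\sum_{0\le k<r}\bbE\Big[(1-e^{-f_k})\,e^{-\sum_{k<l<r}f_l}\Big].
$$
Replace each inner sum by the sum over $k<l<k+m$. By Lemma \ref{pairs}, the
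total error is at most $r(6rp_N^2+\eta_mp_N)+mp_N$. Its upper limit in $N$
is at most $C(h^2+h\eta_m)$. Let $N\to+\infty$ and then $m\to+\infty$.
Every limit point of the left side equals $h\Lambda+O(h^2)$, where
$$
\Lambda:=\int(1-e^{-f})\,e^{-\sum_{l\ge1}f\circ\theta^l}\,d\nu
=\int\Big(1-e^{-\sum_jf\circ\theta^j}\Big)d\mu .
$$
The second equality follows from \eqref{palm} by telescoping. Split $[0,u)$
into intervals of length $h$ and let $h\to0$. We get
$\bbE\exp(-\sum_{0\le k<Nu}f_k)\to e^{-u\Lambda}$. Together with asymptotic
independence, this proves \eqref{pp}.

In case (G), the pair $(S^N_{[N\cdot]},\Pi_N)$ is tight. Any limit
$(\sigma B,\Pi)$ has independent increments, by the same deletion argument.
For finitely many $f$ as above, the integrals of $f$ against $\Pi$ over
$[0,u]$ form a compound Poisson process in $u$, whereas $B$ is continuous.
By the L\'evy--It\^o decomposition they are independent. So $B$ is
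independent of $\Pi$.

{\bf Step 2: small steps.} Let
$$
R^{N,\ep}_n:=\sum_{k=0}^{n-1}
\big(x_k^N1_{[|x^N_k|>\ep]},\ y^N_k1_{[y_k^N>\ep]}\big)-(nc_\ep/N,\,0).
$$
In case (G), replace the first coordinate by $S^N_n$. Put
$e_N(L,\ep):=\max_{n\le NL}|R^N_n-R_n^{N,\ep}|$. We claim that, for some
$\gamma>0$ and all $\ep\le1$,
\begin{equation}\label{small}
\limsup_N\bbE\,e_N(L,\ep)\le C_L\ep^\gamma .
\end{equation}
By Karamata's theorem, $N\bbE y_0^N1_{[y_0^N\le\ep]}\to C\ep^{1-\al}$. This
handles the second coordinate, and the same argument handles the first when
$\bt<1$. For $1\le\bt<2$ we have
$$
N\bbE x_0^N1_{[|x_0^N|\le\ep]}-Nv_N/b_N\to-c_\ep,\qquad
N\bbE(x_0^N)^21_{[|x_0^N|\le\ep]}\to C\ep^{2-\bt}.
$$
Now \eqref{small} follows from \eqref{max}.

{\bf Step 3: the coupling.} Pass to a subsequence along which $\Pi_N$, the
array $\{e_N(L,2^{-l})\}_{L,l\ge1}$ and, in case (G), $S^N_{[N\cdot]}$
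converge jointly in law. Use the Skorokhod representation theorem to make
the convergence almost sure. These objects determine $R^N$, because $\Pi_N$
contains the point $(0,Z^N)$. By \eqref{small} and Fatou's lemma, a.s.
\begin{equation}\label{err}
\lim_{l\to+\infty}\lim_Ne_N(L,2^{-l})=0\quad\mbox{for all integers }L\ge1.
\end{equation}
Almost surely no $u_i$ is an integer, and no $|x^i_j|$ or $y^i_j$ is of the
form $2^{-l}$. Choose $k_i^N$ so that
$(k^N_i/N,\theta^{k_i^N}Z^N)\to(u_i,z^i)$. Then $Z^N_{k_i^N+j}\to z^i_j$
for every $j$.

Fix an integer $L$ and $\ep=2^{-l}$. Consider the finitely many indices
$k_i^N+j$ with $u_i\le L$ and $|z^i_j|>\ep$. For large $N$ they are
distinct, and they belong to the set
$[0\le k\le NL:\ |Z^N_k|>\ep]$. By vague convergence that set has the same
number of elements, so they exhaust it.

Let $n_N$ be as in the theorem, and take $L>u$. It follows that
$R^{N,\ep}_{n_N}$ converges to the quantity obtained from $R(u,j)$ by
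discarding all $x$'s and $y$'s of modulus at most $\ep$. In case (S) the
term $\cS_{u-}$ becomes $\cS^\ep_{u-}$, and in case (G) it stays
$\sigma B_u$. By Proposition \ref{clusters}, this quantity tends to
$R(u,j)$ as $l\to+\infty$. Together with \eqref{err}, this gives
$R^N_{n_N}\to R(u,j)$. \qed

\begin{thebibliography}{99}

\bibitem{BP} B. Basrak, H. Planini\'c, A note on vague convergence of
measures, Statist. Probab. Lett. 153 (2019).

\bibitem{BPS} B. Basrak, H. Planini\'c, P. Soulier, An invariance principle
for sums and record times of regularly varying stationary sequences,
Probab. Theory Related Fields 172 (2018).

\bibitem{BS} B. Basrak, J. Segers, Regularly varying multivariate time
series, Stochastic Process. Appl. 119 (2009).

\bibitem{BMS} P. Becker-Kern, M. M. Meerschaert, H.-P. Scheffler, Limit
theorems for coupled continuous time random walks, Ann. Probab. 32 (2004).

\bibitem{Bill} P. Billingsley, Convergence of Probability Measures, 2nd
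ed., Wiley, 1999.

\bibitem{Bra} R. C. Bradley, Introduction to Strong Mixing Conditions,
Vols. 1--3, Kendrick Press, 2007.

\bibitem{CM} P. Cattiaux, M. Manou-Abi, Limit theorems for some functionals
with heavy tails of a discrete time Markov chain, ESAIM Probab. Stat. 18
(2014).

\bibitem{DH} R. A. Davis, T. Hsing, Point process and partial sum
convergence for weakly dependent random variables with infinite variance,
Ann. Probab. 23 (1995).

\bibitem{EJV} M. El Machkouri, A. Jakubowski, D. Voln\'y, Stable limits for
Markov chains via the Principle of Conditioning, Stochastic Process. Appl.
130 (2020).

\bibitem{JK} M. Jara, T. Komorowski, Limit theorems for some
continuous-time random walks, Adv. in Appl. Probab. 43 (2011).

\bibitem{JKO} M. Jara, T. Komorowski, S. Olla, Limit theorems for additive
functionals of a Markov chain, Ann. Appl. Probab. 19 (2009).

\bibitem{JKMS} A. Jurlewicz, P. Kern, M. M. Meerschaert, H.-P. Scheffler,
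Fractional governing equations for coupled random walks, Comput. Math.
Appl. 64 (2012).

\bibitem{KS} R. Kulik, P. Soulier, Heavy-Tailed Time Series, Springer,
2020.

\bibitem{MNX} M. M. Meerschaert, E. Nane, Y. Xiao, Correlated continuous
time random walks, Statist. Probab. Lett. 79 (2009).

\bibitem{MW} E. W. Montroll, G. H. Weiss, Random walks on lattices II,
J. Math. Phys. 6 (1965).

\bibitem{Nag} S. V. Nagaev, More exact statements of limit theorems for
homogeneous Markov chains, Theory Probab. Appl. 6 (1961).

\bibitem{PU} M. Peligrad, S. Utev, A new maximal inequality and invariance
principle for stationary sequences, Ann. Probab. 33 (2005).

\bibitem{PUW} M. Peligrad, S. Utev, W. B. Wu, A maximal $L_p$-inequality
for stationary sequences and its applications, Proc. Amer. Math. Soc. 135
(2007).

\bibitem{Sato} K. Sato, L\'evy Processes and Infinitely Divisible
Distributions, Cambridge Univ. Press, 1999.

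\bibitem{Shao93} Q.-M. Shao, An invariance principle for stationary
$\rho$-mixing sequences with infinite variance, Chinese Ann. Math. Ser. B
14 (1993).

\bibitem{Shao95} Q.-M. Shao, Maximal inequalities for partial sums of
$\rho$-mixing sequences, Ann. Probab. 23 (1995).

\bibitem{SH} P. Straka, B. I. Henry, Lagging and leading coupled continuous
time random walks, renewal times and their joint limits, Stochastic
Process. Appl. 121 (2011).

\bibitem{SZ} W. Szczotka, P. \.Zebrowski, Chain dependent continuous time
random walk, Probab. Math. Statist. 31 (2011).

\bibitem{TK} M. Tyran-Kami\'nska, Convergence to L\'evy stable processes
under some weak dependence conditions, Stochastic Process. Appl. 120
(2010).

\bibitem{Whitt} W. Whitt, Stochastic-Process Limits, Springer, 2002.

\end{thebibliography}

\end{document}
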